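\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{On the local structure of multi-marginal optimal measures: a proof by limits of chords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pass showed that the support of a multi-marginal optimal measure lies locally in a Lipschitz submanifold, whose dimension is determined by the signature of a form built from the mixed second derivatives of the cost. We give a short, self-contained proof, based on the mean value theorem and the compactness of the sphere. For some costs the same proof gives a strictly better bound.
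\end{abstract}

\section{Introduction}

In the transportation problem of Monge and Kantorovich, two distributions of mass are to be coupled as cheaply as possible. The multi-marginal problem asks the same for $m\geq 2$ distributions. Let $\mu_i$ be a Borel probability measure on a smooth manifold $M_i$ of dimension $n_i$, for $i=1,\dots,m$. Put $M=M_1\times\dots\times M_m$ and $N=n_1+\dots+n_m$, and fix a cost $c\in C^2(M)$. An \emph{optimizer} is a measure which minimizes
\begin{equation*}
C(\gamma)=\int_M c\,d\gamma
\end{equation*}
among the probability measures $\gamma$ on $M$ with marginals $\mu_1,\dots,\mu_m$. Our subject is the size of its support, $\spt(\gamma)$.

Early results on this question, such as those of Gangbo and \'Swi\c ech \cite{GS} and Carlier \cite{C}, concern special classes of costs. For two $n$-dimensional marginals and any non-degenerate cost, McCann, Pass and Warren \cite{MPW} adapted a rotation of coordinates due to Minty \cite{Minty} to place the support locally in an $n$-dimensional Lipschitz submanifold. Pass \cite[Theorem 2.3]{P1} extended this to all $m$ and all $C^2$ costs, using a family of forms which generalizes the metric of Kim and McCann \cite{KM}. The later accounts known to us \cite{GuM,Mc,NP,P2} either quote these theorems or follow the same route. A recent preprint of Brizzi and Friesecke \cite{BF} uses dual potentials to bound the Hausdorff dimension of a set on which $\gamma$ is concentrated; we have seen only excerpts from it and make no comparison with its bounds.

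The proof in \cite{P1} has four stages. It obtains $c$-monotonicity of the support by reduction to a known two marginal theorem. It turns this into a quadratic inequality with an error term. It then changes variables to put the form in normal form, and carries the error through this change until it can be absorbed. Finally, it appeals to Kirszbraun's extension theorem.

We also start from $c$-monotonicity, which we prove directly, but we dispense with the error estimate, the change to normal form and Kirszbraun's theorem. We write down a sequence of Lipschitz graphs and show that one of them contains the support near the given point. If none did, the support would have shorter and shorter chords whose directions converge to a spacelike vector, and the mean value theorem forbids this. No result from optimal transportation is assumed.

The ingredients have precedents. The proof of Lemma \ref{mono} is a two point version of the usual rerouting argument \cite{GM,BGMS}. The closest relative of Lemma \ref{chord} is an observation of McCann \cite[Lemma 2.3 and Corollary 2.4]{Mc} for $m=2$. He takes limits of chords with one end fixed, and so bounds the dimension of a tangent space when one exists; for the Lipschitz submanifold he returns to Minty's rotation. We let both ends move, as in Bouligand's paratingent cone \cite{B}, and this yields the submanifold itself. The formula for the graphs is McShane's \cite{McS}.

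Section 2 contains the whole proof. Section 3 gives an example which settles a misprint in the original statement. Section 4 shows, with marginals on the line, that the proof gives more than the theorem.

\section{Dimension of the support}

We follow the notation of \cite{P1}. Let $P$ be the set of partitions $p=\{p_+,p_-\}$ of $\{1,\dots,m\}$ into two nonempty sets. All charts on $M$ will be products of charts on the $M_i$. For $p\in P$, the symmetric bilinear form $g_p$ is given on tangent vectors $v=(v_1,\dots,v_m)$ by
\begin{equation*}
g_p(v,v)=2\sum_{i\in p_+,\ j\in p_-} v_i^T\,(D^2_{x_ix_j}c)\,v_j .
\end{equation*}
Given $y,\tilde y\in M$, exchange their components with indices in $p_-$ to obtain two new points $z,\tilde z$. Thus $(z_i,\tilde z_i)=(y_i,\tilde y_i)$ for $i\in p_+$, and $(z_i,\tilde z_i)=(\tilde y_i,y_i)$ for $i\in p_-$. The amount saved by the exchange is
\begin{equation*}
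\Delta_p(y,\tilde y)=c(y)+c(\tilde y)-c(z)-c(\tilde z).
\end{equation*}

\begin{definition}
A set $S\subseteq M$ is $c$-monotone if $\Delta_p\leq 0$ on $S\times S$ for every $p\in P$.
\end{definition}

\begin{lemma}\label{mono}
The support of an optimizer $\gamma$ of finite cost is $c$-monotone.
\end{lemma}

\begin{proof}
If not, then by continuity some $\Delta_p$ is positive on a relatively compact open set $W\subseteq M\times M$ with $(\gamma\otimes\gamma)(W)>0$. Put
\begin{equation*}
\gamma'=\gamma+\frac12\int_W\big(\delta_z+\delta_{\tilde z}-\delta_y-\delta_{\tilde y}\big)\,d\gamma(y)\,d\gamma(\tilde y).
\end{equation*}
Each of the two subtracted measures is at most $\gamma/2$, so $\gamma'\geq0$. The integrand has zero marginals, so $\gamma'$ has the same marginals as $\gamma$. But $C(\gamma')=C(\gamma)-\frac12\int_W\Delta_p\,d(\gamma\otimes\gamma)<C(\gamma)$, a contradiction.
\end{proof}

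The next lemma is read in a chart around a point $x\in M$.

\begin{lemma}\label{chord}
Suppose $y^k\to x$, $\tilde y^k\to x$ and $\Delta_p(y^k,\tilde y^k)\leq0$. If $(y^k-\tilde y^k)/r_k\to v$ for some numbers $r_k>0$, then $g_p(v,v)\leq 0$ at $x$.
\end{lemma}

\begin{proof}
Fix a large $k$ and omit it from the notation. Split $h=y-\tilde y$ as $h_++h_-$, where $h_\pm$ retains the components with indices in $p_\pm$, and put $\phi(s,t)=c(\tilde y+sh_++th_-)$. The mean value theorem, applied first in $s$ and then in $t$, gives $s_0,t_0\in(0,1)$ with
\begin{equation*}
\Delta_p(y,\tilde y)=\phi(1,1)-\phi(1,0)-\phi(0,1)+\phi(0,0)=\partial_t\partial_s\phi(s_0,t_0).
\end{equation*}
The right side is $\frac12 g_p(h,h)$, evaluated at $\xi=\tilde y+s_0h_++t_0h_-$. Hence $g_p(h/r,h/r)\leq0$ at $\xi$. As $k\to\infty$ we have $\xi\to x$ and $h/r\to v$, and $g_p$ is continuous.
\end{proof}

A vector $v$ is \emph{spacelike} for a form $g$ if $g(v,v)>0$. A submanifold is \emph{non-spacelike} if none of its tangent vectors is spacelike. Here is Pass's theorem.

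\begin{theorem}\label{main}
Let $\gamma$ be an optimizer of finite cost, and let $g=\sum_{p\in P}t_pg_p$, where $t_p\geq0$ and $\sum_{p\in P} t_p=1$. Suppose that $g$ has $q_+$ positive and $q_-$ negative eigenvalues at a point $x\in M$. Then $x$ has a neighbourhood $O$ such that $\spt(\gamma)\cap O$ lies in a Lipschitz submanifold of dimension $N-q_+$. Moreover, $\spt(\gamma)$ is non-spacelike for $g$ at every point where it is smooth.
\end{theorem}

The statement in the May 2010 preprint of \cite{P1} has $N-q_-$ in place of $N-q_+$. This is a misprint, as Example \ref{sum} shows. The proof given there yields $N-q_+$, and the theorem is restated with that dimension in \cite[Theorem 2.1.2]{P2}.

\begin{proof}
Work in a chart around $x$. Let $V\subseteq\R^N$ be spanned by the eigenvectors of $g$ at $x$ with positive eigenvalues, so that $\dim V=q_+$ and every nonzero $v\in V$ is spacelike. Write points as $y=(w,u)\in V^\perp\times V$, and let $u_1,\dots,u_{q_+}$ be the coordinates of $u$ in a Euclidean orthonormal basis of $V$.

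For large integers $k$, let $S_k$ be the part of $\spt(\gamma)$ in the open ball of radius $1/k$ about $x$. If some $S_k$ is empty, the first assertion is trivial. Otherwise define $f^k:V^\perp\to V$ by
\begin{equation*}
f^k_a(w)=\inf_{(\tilde w,\tilde u)\in S_k}\big(\tilde u_a+k|w-\tilde w|\big),\qquad a=1,\dots,q_+ .
\end{equation*}
Each $f^k_a$ is a finite infimum of $k$-Lipschitz functions (finite in value, because $S_k$ is bounded), and so is $k$-Lipschitz. The graph of $f^k$ is therefore a Lipschitz submanifold of dimension $N-q_+$. We claim that it contains $S_k$ for some $k$.

Suppose not. Then for each $k$ there are $y=(w,u)\in S_k$ and an index $a$ with $f^k_a(w)\neq u_a$. Since $y$ itself competes in the infimum, $f^k_a(w)<u_a$. So some $\tilde y=(\tilde w,\tilde u)\in S_k$ satisfies
\begin{equation*}
k|w-\tilde w|<u_a-\tilde u_a\leq|y-\tilde y| .
\end{equation*}
Thus $y\neq\tilde y$, and the unit vector $(y-\tilde y)/|y-\tilde y|$ is within $1/k$ of $V$. Along a subsequence these vectors converge to a unit vector $v\in V$. Lemmas \ref{mono} and \ref{chord} give $g(v,v)=\sum_p t_pg_p(v,v)\leq0$, contrary to the choice of $V$. This proves the claim.

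Finally, a vector $v$ tangent to $\spt(\gamma)$ at any one of its points $x$ is a limit of vectors $(y^k-x)/r_k$, with $y^k\in\spt(\gamma)$, $y^k\to x$ and $r_k>0$. The two lemmas, with $\tilde y^k=x$, give $g(v,v)\leq0$.
\end{proof}

The contradiction is reached just as well if $\gamma$ is allowed to vary with $k$. So, as in \cite{P1}, the neighbourhood and the Lipschitz constant can be chosen independently of the optimizer and of its marginals. The argument does not give their values, and the theorem asserts none.

The only property of $V$ that we used is that it contains no unit vector $v$ with $g_p(v,v)\leq 0$ for all $p$. The same proof therefore establishes the following.

\begin{corollary}\label{cone}
Let $\gamma$ be an optimizer of finite cost. Let $V$ be a subspace of $T_xM$ in which each nonzero vector is spacelike for some $g_p$, where $p$ may depend on the vector. Then near $x$ the support of $\gamma$ lies in a Lipschitz submanifold of dimension $N-\dim V$.
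\end{corollary}

\section{An example}

The following case of \cite[Example 3.2]{P1} shows that the dimension $N-q_+$ can be attained, and that it cannot be replaced by $N-q_-$.

\begin{example}\label{sum}
\upshape
Let $M_1=M_2=M_3=\R$ and $c=(x_1+x_2+x_3)^2$, and take all $t_p$ equal. The matrix of $g$ is a positive multiple of the $3\times3$ matrix with zeros on the diagonal and ones elsewhere, whose eigenvalues are $2,-1,-1$. Hence $N-q_+=2$ and $N-q_-=1$. A standard Gaussian measure on the plane $x_1+x_2+x_3=0$ has zero cost, so it is an optimizer for its marginals. Its support has dimension $2$.
\end{example}

\section{The 1-dimensional case}

Suppose now that each $M_i$ is $\R$ and that $\partial^2c/\partial x_i\partial x_j<0$ for all $i\neq j$. Carlier \cite{C} proved that the support is then one dimensional. In \cite[Section 6]{P1} this is given a separate proof, because the form with equal weights $t_p$ does not detect it.

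The local statement follows from Corollary \ref{cone}. Take $V=\{v:\sum_i v_i=0\}$. A nonzero $v\in V$ has components of both signs. As in Pass's separate proof, partition the indices by sign, with $p_+=\{i:v_i>0\}$. Every term of $g_p(v,v)$ is then nonnegative and at least one is positive. So the support lies locally in a Lipschitz curve.

In general, no choice of weights in Theorem \ref{main} gives this conclusion.

\begin{example}
\upshape
Let $m=5$ and $c=-\sum_{i<j}b_{ij}x_ix_j$, where $b_{ij}=10$ if $i-j\equiv\pm1 \pmod 5$ and $b_{ij}=1$ otherwise. We show that $q_+\leq3$ for every convex combination $g$ of the $g_p$. Theorem \ref{main} thus bounds the dimension by $2$ at best, while Corollary \ref{cone} bounds it by $1$.

The matrix $G$ of $g$ has zero diagonal and off-diagonal entries $G_{ij}=-a_{ij}b_{ij}$, where $a_{ij}$ is the sum of the $t_p$ over the partitions separating $i$ from $j$. The $a_{ij}$ satisfy the triangle inequality. After a cyclic relabelling, $a_{23}$ is the least of $a_{12},a_{23},a_{34},a_{45},a_{51}$. With $\rho=a_{12}a_{34}$, this gives
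\begin{align*}
a_{13}a_{24}&\leq(a_{12}+a_{23})(a_{23}+a_{34})\leq4\rho,\\
a_{14}a_{23}&\leq(a_{12}+a_{23}+a_{34})\,a_{23}\leq3\rho .
\end{align*}
Put $X=G_{12}G_{34}$, $Y=G_{13}G_{24}$ and $Z=G_{14}G_{23}$, so that $X=100\rho$, $Y\leq4\rho$ and $Z\leq30\rho$. The upper left $4\times4$ block of $G$ has determinant
\begin{equation*}
X(X-2Y-2Z)+(Y-Z)^2\geq0 .
\end{equation*}
If $q_+\geq4$, this block would have at least three positive eigenvalues. Its trace is zero, so the fourth eigenvalue would be negative, and so would the determinant. Hence $q_+\leq3$.
\end{example}

In \cite[Section 2.3.1]{P2}, Pass calls a cost on $\R^m$ compatible if $c_{x_ix_j}(c_{x_kx_j})^{-1}c_{x_kx_i}<0$ for all distinct $i,j,k$. He leaves open whether, for $m>3$, compatibility forces some $g$ to have signature $(m-1,1,0)$. The cost above is compatible, so the answer is negative for $m=5$.

\end{document}
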